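# Characterizing Weak Chaos by Lyapunov Regimes: Exponential Tails and a Dimension-Independent Power-Law Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time series of finite-time Lyapunov exponents split Hamiltonian motion into ordered, semi-ordered, and chaotic regimes. Simulations of up to five coupled standard maps indicate that the consecutive time in a regime has an algebraic tail only for ordered motion. We establish this dichotomy for weakly coupled standard maps, using a sharpened definition of the regimes and statistics over the Liouville measure. We prove: (i) that for any number $N$ of maps and any kick strengths, all regimes except the ordered one have exponential tails, with a rate that stays positive as the coupling vanishes; (ii) that for every $N\ge3$ there are open sets of parameters on which the tails of the ordered regime and of the recurrence times are at least $\tau^{-4-o(1)}$, so that the stickiness exponent obeys $\gamma\le4$ whatever the dimension; (iii) that such sets accumulate at every sufficiently large value of one kick strength.

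## I. Introduction

Chaotic trajectories of a Hamiltonian system with mixed phase space spend long intervals in almost regular motion [1]. This stickiness is usually measured by the exponent $\gamma$ in the tail $\tau^{-\gamma}$ of the cumulative distribution of recurrence times [2]. Building on earlier classifications [4], da Silva, Manchein, Beims, and Altmann [3] resolved this distribution into regimes $S_M$, in which $M$ finite-time Lyapunov exponents (FTLEs) are far from zero. For two and three coupled standard maps they observed an algebraic tail in $S_0$ and exponential tails in the semi-ordered regimes. Later simulations reached $N=5$ and gave $\gamma\approx1.2$ [5].

The role of the dimension is disputed. Refs. [6,7] found that $\gamma$ grows with $N$, and Ref. [7] suggested $\gamma\propto N$, whereas Shepelyansky [8] conjectured $\gamma\approx1.3$ for all $N$. The trapping mechanism is also unsettled [9]. All this evidence is numerical. Power laws have been proved for billiards and for maps tuned to have a parabolic point [10], but we know of no proof valid on an open set of smooth symplectic maps.

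In this paper we prove the exponential tails for all $N$, and a power-law lower bound with an $N$-independent exponent on open sets of parameters. The first result combines classical escape estimates [11] with the product structure of the uncoupled system. The second rests on the 1:3 resonance, at which an elliptic point is unstable [12] and its island collapses [13]. A single map needs fine tuning for this to happen. In a coupled system the actions of the other maps do the tuning. Bifurcating lower-dimensional tori are known to persist [14], and have been studied numerically, also in connection with trapping [15]. Our contribution is to connect such a resonance to a distant saddle and to bound the flux through it at all long times.

Section II defines the model. Section III defines the regimes and locates the trapping region. Section IV states and proves the results, and Sec. V discusses their scope.

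## II. The model

As in Refs. [3,7], we study $f=\mathbf T\circ\mathbf M$ on $\mathbb T^{2N}$, where

$$\mathbf M_i(p_i,x_i)=(p_i+K_i\sin2\pi x_i,\ x_i+p_i+K_i\sin2\pi x_i),$$

$$\mathbf T_i(p_i,x_i)=\Big(p_i+\bar\xi\sum_j\sin2\pi(x_i-x_j),\ x_i\Big),\qquad \bar\xi=\xi/\sqrt{N-1}.$$

We write $k_i=2\pi K_i$, denote the uncoupled map by $f_0$, and the Liouville measure by $\mu$. For $0<k_i<4$, map $i$ has an elliptic center at $(0,1/2)$.

The conjugate map $\mathbf M\circ\mathbf T$ is one kick followed by a drift. On the covering space it is the time-one map of the Hamiltonian equal to $2V$ for $0\le t<1/2$ and to $|p|^2$ for $1/2\le t<1$, with

$$2\pi V=\sum_iK_i\cos2\pi x_i+\bar\xi\sum_{i<j}\cos2\pi(x_i-x_j).\tag{1}$$

The conjugacy $\mathbf T$ preserves $\mu$ and is $O(\xi)$-close to the identity, so we may construct trapped orbits with this flow.

## III. Method

### A. Lyapunov regimes and their statistics

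Fix a window $\omega$ and let $F=f^\omega$. A *frame* is an orthonormal basis $e_1,\dots,e_N$ of a Lagrangian tangent plane. Benettin's algorithm [16] applies $DF$ and then the Gram–Schmidt procedure, whose normalization factors $e^{\omega\lambda_i}$ define the FTLEs. Complete each frame by $Je_N,\dots,Je_1$, with $J$ the symplectic matrix. Then $DF$ is upper triangular, with diagonal

$$e^{\omega\lambda_1},\dots,e^{\omega\lambda_N},e^{-\omega\lambda_N},\dots,e^{-\omega\lambda_1}.\tag{2}$$

Take thresholds $\varepsilon_1>\dots>\varepsilon_N>0$, as in Refs. [3,5], and set $\varepsilon_{N+1}=0$. A window belongs to $S_M$ if

$$\lambda_i>\varepsilon_i\quad(i\le M),\qquad|\lambda_i|\le\varepsilon_i\quad(i>M).\tag{3}$$

This differs from Ref. [3] in two ways: we do not reorder the FTLEs, and a strongly negative FTLE does not count as close to zero. Windows that fit no regime remain unclassified.

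Let $\mathbb P$ be any stationary distribution of points and frames whose marginal is $\mu$. Define

$$\mathcal N_M(n)=\mathbb P(\text{windows }1,\dots,n\text{ are in }S_M\text{ and window }n+1\text{ is not}).$$

This is the frequency of completed episodes lasting at least $n$ windows. Orbits that never leave $S_M$ do not contribute. The cumulative distribution of consecutive times is $\mathcal N_M(n)/\mathcal N_M(1)$.

Following Ref. [7], we take recurrence regions of the form $\mathcal A=U\times\mathbb T^{2N-2}$, with $U$ in the plane of map 1. The fraction of $\mathcal A$ with return time at least $\tau$ is denoted $P_{\mathcal A}(\tau)$.

### B. Locating the trapping region

Call $K_*$ a *squeeze value* if the standard map with $K=K_*$ has a periodic orbit $O$, of period $q$, such that:

- (a) its multipliers are $e^{\pm2\pi i/3}$, and its trace has nonzero derivative in $K$;
- (b) the third iterate of the return map has a nonzero quadratic part;
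- (c) an outgoing separatrix of $O$, defined below, meets the stable manifold of a periodic saddle.

We denote the Lyapunov exponent of this saddle by $\Lambda$. Section IV E proves that squeeze values exist.

Use coordinates $z=X+iY$ that move with the linearized flow along $O$. The Hamiltonian then has period $Q=3q$ and satisfies

$$H(z,t+q)=H(Rz,t),\tag{4}$$

where $R$ is a rotation by $\pm2\pi/3$. Birkhoff normalization makes it autonomous and $R$-invariant up to any finite order. By (b), after a rotation of $z$ the normal form is

$$h_1(z)=\tfrac b3\operatorname{Im}z^3+O(|z|^4),\qquad b>0.$$

We will repeatedly meet equations of the form

$$\dot z=b\bar z^2+E,\qquad |E|\le bX^2/100\ \text{ in the sector }|Y|\le X/10.\tag{5}$$

The leading terms are $\dot X=b(X^2-Y^2)$ and $\dot Y=-2bXY$. Hence

$$bX^2/2\le\dot X\le2bX^2,\tag{6}$$

and the flow points inward on the sides of each sector $|Y|\le\phi X$ with $1/20\le\phi\le1/10$.

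For the uncoupled map $E=O(|z|^3)$, so (5) holds for $X\le X_0$ with $X_0$ small. For each $t_0$, exactly one solution has $X(t_0)=X_0$ and lies in the sector at all earlier times. It exists by continuity, since backward orbits near the two sides exit through different sides. For uniqueness, the difference $\delta z$ of two such solutions obeys

$$\tfrac{d}{dt}\operatorname{Re}(\delta z^2)=\big[2b(X_1+X_2)+O(X_1^2+X_2^2)\big]|\delta z|^2>0.$$

But $\operatorname{Re}(\delta z^2)$ tends to zero as $t\to-\infty$ and is negative at $t_0$, a contradiction.

These solutions form an outgoing separatrix, and $R$ gives two more. By uniqueness, their compact arcs depend continuously on the resonant map. We take the separatrix in (c) to be the one along the positive $X$ axis, and let $t_0$ be the time at which its orbit to the saddle crosses $X=X_0$.

## IV. Results

We treat first the regimes $M\ge1$ and then the ordered regime. Throughout, $c$ and $C$ are positive constants that may change from line to line.

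### A. Consecutive time in the chaotic and semi-ordered regimes

**Theorem 1.** *Fix $N$, $K_1,\dots,K_N$, $\omega$, and the thresholds. There are $C,\kappa>0$ and a neighborhood of $(K_1,\dots,K_N,\xi=0)$ in parameter space on which*

$$\mathcal N_M(n)\le Ce^{-\kappa n}\qquad\text{for all }n\text{ and all }1\le M\le N.$$

*Proof.* We bound the volume of the points that admit some frame with $n$ successive windows in $S_M$. Let $F_0=f_0^\omega$. Let $\Gamma$ be the compact $F_0$-invariant set of points admitting a frame that satisfies the non-strict form of (3) in all past and future windows. By compactness, a point preceded and followed by $n_0$ windows of $S_M$ is arbitrarily close to $\Gamma$, provided $n_0$ is large and $F$ is near $F_0$. If $\Gamma$ is empty, no such point exists and we are done.

*Step 1: a splitting on $\Gamma$.* Choose $\omega\varepsilon_{M+1}<a_-<a<a_+<\omega\varepsilon_M$. The first $M$ entries of (2) are at least $e^{\omega\varepsilon_M}$, and the others are at most $e^{\omega\varepsilon_{M+1}}$. Conjugation by a fixed diagonal matrix makes the off-diagonal entries as small as we like. The cone criterion therefore gives a continuous invariant splitting $E^u\oplus E^{cs}$, with $\dim E^u=M$ and

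$$\|DF_0^{-n}|E^u\|\le Ce^{-a_+n},\qquad\|DF_0^{n}|E^{cs}\|\le Ce^{a_-n}.$$

These rates characterize the two bundles. Each $x\in\Gamma$ has a strong unstable leaf, consisting of the points whose backward orbits approach that of $x$ as $O(e^{-an})$. Local leaves vary continuously [17].

*Step 2: no local leaf lies in $\Gamma$.* Suppose that one does. Limits of its forward images give entire leaves in $\Gamma$. The union $\Gamma'$ of all such leaves is compact and invariant.

Since $F_0$ is a product and the bundles are characterized by growth rates, each bundle is the sum of its intersections with the $N$ factor planes. These intersections have locally constant dimensions. For $E^u$ the dimensions are at most one, by area preservation. Choose a factor $i$ for which the dimension is one somewhere on $\Gamma'$, and project that part of $\Gamma'$ to the factor.

The image $\Gamma_i$ is compact and invariant, with a uniformly expanded line field and a uniformly transverse invariant one. By area preservation it is hyperbolic. It also contains the unstable curve of each of its points, because moving only the $i$th component along that curve keeps a point on its leaf.

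The local stable curves of $\Gamma_i$ therefore fill a neighborhood of $\Gamma_i$, and all points of this neighborhood converge to $\Gamma_i$. Almost all of them are recurrent, so the closed set $\Gamma_i$ contains the neighborhood. Thus $\Gamma_i=\mathbb T^2$, and a power of the standard map is Anosov. This is impossible: Anosov maps of $\mathbb T^2$ act hyperbolically on homology [18], whereas the standard map acts as a shear.

*Step 3: exponential escape.* Use a metric adapted to the splitting. For small $\delta$ and all $F$ near $F_0$, a narrow cone field around $E^u$ is invariant and expanded by $e^a$ on the $10\delta$-neighborhood of $\Gamma$. Cover $\Gamma$, with a margin, by finitely many boxes foliated by flat $M$-discs tangent to the cones. While their images stay in this neighborhood, they have uniformly Hölder tangent planes and bounded volume distortion [19, Sec. 2].

By Step 2 and compactness, there is $\delta_1<\delta/4$ such that every local leaf of radius $\delta/2$ has a point farther than $3\delta_1$ from $\Gamma$. Fix a disc $D$. Let $Z\subset D$ consist of the points admitting a frame with windows $-n_0,\dots,n+n_0$ in $S_M$. For $y\in Z$, let $B_j(y,\rho)$ be the ball of radius $\rho$ around $F^jy$ in $F^jD$.

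If $n_0$ is large, $F$ is near $F_0$, and $n_0\le j\le n$, then $B_j(y,\delta)$ is uniformly close to a local leaf. Indeed, any limit of such balls passes through $\Gamma$ and contracts backward at rate $e^{-a}$. So $B_j(y,\delta)$ contains a *hole*: a ball of radius $\delta_1/2$ farther than $2\delta_1$ from $\Gamma$. We may also assume that $F^jZ$ is within $\delta_1$ of $\Gamma$.

Put $Z_j=\bigcup_{y\in Z}F^{-j}B_j(y,2\delta)$, and choose $L$ with $2\delta e^{-aL}<\delta_1$. For $n_0\le j\le n-L$ we have $Z\subset Z_{j+L}\subset Z_j$, and $F^jZ_{j+L}$ misses every hole. Take a maximal $2\delta$-separated subset of $F^jZ$. Its $\delta$-balls are disjoint, each contains a hole, and its $4\delta$-balls cover $F^jZ_j$. Bounded distortion gives

$$\operatorname{vol}Z_{j+L}\le(1-c)\operatorname{vol}Z_j.$$

Iterating, and integrating over the discs, proves the theorem. ∎

The proof uses only $\lambda_i\ge\varepsilon_M$ for $i\le M$ and $|\lambda_i|\le\varepsilon_{M+1}$ for $i>M$. For $M=N$ it therefore also covers the original definition of Ref. [3].

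Ref. [3] related the semi-ordered cutoff to the random walk inside islands of Ref. [7], which ends at times of order $\xi^{-2}$. For the regimes (3), Theorem 1 shows that the decay time stays bounded as $\xi\to0$, so it cannot follow that law asymptotically.

### B. Consecutive time in the ordered regime

Call $K_2,\dots,K_N$ *admissible* if $0<k_i<4$, each center has an irrational rotation number, and

$$\varkappa(k_2)+\varkappa(k_3)\ne0,\qquad\varkappa(k)=\frac{(2k-3)(k-3)}{3(k-2)(k-4)}.\tag{7}$$

Almost every choice in this range is admissible. So is the value $K_i=0.5108$ of Ref. [3], for which $k_i\in(3,4)$ is transcendental.

Fix a squeeze value $K_*$ and admissible $K_2,\dots,K_N$. Let $\hat O$ be the product of $O$ with the $N-1$ centers. We assume

$$\varepsilon_1<\Lambda,\qquad\|Df_0^\omega\|<e^{\omega\varepsilon_N}\ \text{ on }\hat O.\tag{8}$$

The second condition holds for all large $\omega$, since $\hat O$ is elliptic. Let $U$ be any neighborhood of a point of the saddle orbit whose closure misses $O$.

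**Theorem 2.** *Let $N\ge3$. For every sufficiently small $\xi>0$ there is $K_1=K_*+\sqrt{N-1}\,\xi+o(\xi)$ with the following property. For all parameters within distance $\xi^2$ of $(K_1,\dots,K_N,\xi)$, and every $\eta>0$,*

$$\mathcal N_0(n)\ge n^{-4-\eta},\qquad P_{\mathcal A}(\tau)\ge\tau^{-4-\eta}$$

*for all sufficiently large $n$ and $\tau$.*

Theorem 1 applies to the same parameters, so there $S_0$ is the only regime without an exponential tail. The exponent comes from two constraints. A trapping time $\tau$ requires a detuning from resonance of order $\tau^{-1}$ and a resonant energy of order $\tau^{-3}$. The other $2N-2$ coordinates are almost free. The next two subsections give the proof.

### C. Normal forms on all scales

*The first chart.* For $i\ge2$ put $v_i=2\pi x_i-\pi$. Introduce Birkhoff action-angle variables $(I_i,\theta_i)$ that respect the symmetry $v_i\to-v_i$. Normalize all the uncoupled maps, with $K_1=K_*$, up to order 400. Then

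$$H=h^{(0)}+P^{(0)},\qquad h^{(0)}=h_1(z)+\sum_{i\ge2}h_i(I_i).$$

The term $P^{(0)}$ contains the Birkhoff remainders, the coupling, and the shifts of the parameters.

We need the frequency $\alpha_i=h_i'$ as a function of $w_i=1-\langle\cos v_i\rangle$, where the average is over $\theta_i$. Insert $v=B_1\cos2\pi\theta+B_3\cos6\pi\theta+\cdots$ into $v_{n+1}-2v_n+v_{n-1}=-k\sin v_n$. With $\Omega=2-2\cos2\pi\alpha$ and $G=(k-2)(k-4)$, one finds

$$B_3=-\frac{B_1^3}{24G}+\cdots,\qquad\frac\Omega k=1-\frac{B_1^2}8+\frac{B_1^4}{192}-\frac{B_1B_3}8+\cdots,\qquad w=\frac{B_1^2}4-\frac{B_1^4}{64}+\cdots.$$

Hence $\Omega/k=1-w/2+\big(\frac1{12G}-\frac1{24}\big)w^2+O(w^3)$. At the center, $dw/dI\ne0$, $d\alpha/dw\ne0$, and

$$\frac{d^2\alpha/dw^2}{d\alpha/dw}=\frac16-\frac1{3G}+\frac{k-2}{2(k-4)}=\varkappa(k).\tag{9}$$

*Averaging.* Let $D(I^0,r,\sigma)$ be the complex domain $|I-I^0|,|z|,|\bar z|<r$, $|\operatorname{Im}\theta|<\sigma\le1$, with $z$ and $\bar z$ independent. Our Hamiltonians are analytic there, real for real arguments, piecewise continuous in $t$, and satisfy (4). We write $[P]$ for the average over $\theta$ and $t$. By (4), a function of $I$ and $z$ alone is $R$-invariant, so it has the form

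$$h=h(I,0)+\Delta(I)|z|^2+O(|z|^3).$$

We call $\Delta$ the detuning and $\alpha=\partial_Ih(I,0)$ the frequency. Say that $I^0$ is *$r$-good* if

$$\Delta(I^0)=0,\qquad\operatorname{dist}\big(Q\,l\cdot\alpha(I^0),\mathbb Z\big)\ge r^{1/2}|l|^{-2N}\quad(0\ne l\in\mathbb Z^{N-1}).\tag{10}$$

The next lemma is a version of iterated averaging [20].

**Lemma.** *Fix $A>20$ and a bound on the derivatives of $h$ up to order four. There is $C_A$ with the following property. Suppose $H=h+P$ on $D(I^0,r,\sigma)$, where $I^0$ is $r$-good, $|P|\le r^{20}$, and $r\le(d/2)^{C_A}$ for some $0<d<\sigma$. Then a canonical change of variables, $r^{17}$-close to the identity in $C^1$, gives $H=h'+P'$ on $D(I^0,r/2,\sigma-d)$, with*

$$|P'|\le r^A,\qquad|h'-h-[P]|\le r^{35}.$$

*Proof.* Write $h=\alpha\cdot I+\tilde h$ with $\alpha=\alpha(I^0)$. Then $|\partial_I\tilde h|\le Cr$. Since $\Delta(I^0)=0$, the first derivatives of $\tilde h$ in $z,\bar z$ are $O(r^2)$.

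Solve $\partial_t\chi+\alpha\cdot\partial_\theta\chi=P-[P]$ with $\chi$ of period $Q$ and $[\chi]=0$. The solution is unique, so it satisfies (4). Its Fourier modes with $l\ne0$ are bounded by $Q\sup|P_l|/|e^{2\pi iQl\cdot\alpha}-1|$. Shrink the strip by $d'$ and the radius by $d'r$. By (10), $|\chi|\le Cd'^{-C}r^{-1/2}|P|$.

After a second such shrinking, the canonical transformation generated by $\chi$ turns $H$ into $h+[P]+P_+$, where $P_+=\{\tilde h,\chi\}+P_2$. Cauchy estimates give

$$|\{\tilde h,\chi\}|\le Cd'^{-C}r^{1/2}|P|,\qquad|P_2|\le Cd'^{-C}r^{-5/2}|P|^2.$$

Take $d'=d/(20A)$ and $C_A$ large. Then $|P_+|\le r^{1/4}|P|$. Moreover $[\{\tilde h,\chi\}]=\{\tilde h,[\chi]\}=0$, so $|[P_+]|\le r^{37}$. Absorb $[P]$ into $\tilde h$, which preserves its bounds, and repeat $\lceil4(A-20)\rceil$ times. ∎

*Iteration.* Set

$$r_0=\xi^{1/21},\qquad r_{j+1}=r_j^6,\qquad\sigma_0=1,\qquad d_j=2^{-j-2}.$$

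In chart 0 the detuning vanishes identically and the frequency map is nondegenerate. The part of the cube $[r_0^{1/4},2r_0^{1/4}]^{N-1}$ violating (10) has relative volume $O(r_0^{1/4})$, so we can pick an $r_0$-good point $I^{(0)}$ in it. Choose

$$K_1=K_*+\bar\xi\sum_{i\ge2}\big(1-w_i(I_i^{(0)})\big).$$

On $D(I^{(0)},r_0,1)$ the Birkhoff remainders are $O(r_0^{50})=O(\xi^2)$. The parameter variations allowed in Theorem 2 are also $O(\xi^2)$. Thus $|P^{(0)}|\le C\xi\le r_0^{20}$.

Given an $r_j$-good point $I^{(j)}$ in chart $j$, the lemma with $A=120$ and $d=d_j$ produces chart $j+1$. It has radius $r_j/2$ around $I^{(j)}$ and satisfies $|P^{(j+1)}|\le r_{j+1}^{20}$. Within radius $r_j/4$, the derivatives of $h^{(j+1)}-h^{(j)}$ up to order four are $O(r_j^{16})$. To continue, we need an $r_{j+1}$-good point within $r_j/8$ of $I^{(j)}$.

During a kick $v_i$ is constant and $\langle\sin v_i\rangle=0$. By (1), averaging over $\theta$ therefore replaces $K_1$ by $K_1-\bar\xi\sum_i(1-w_i)$, up to terms independent of $z$ and errors $O(\xi^2)$. The second estimate of the lemma yields

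$$\Delta^{(1)}(I)=\nu\bar\xi\sum_{i\ge2}\big(w_i(I_i)-w_i(I_i^{(0)})\big)+O(\xi r_0^{10})\quad\text{in }C^2.\tag{11}$$

Here $\nu$ is proportional to the $K$-derivative of the rotation angle of $O$, so $\nu\ne0$ by (a). For $j\ge1$, the correction $\Delta^{(j+1)}-\Delta^{(j)}$ is $O(r_j^{16})=O(\xi r_j^{10})$ in $C^2$.

Consequently $\Delta^{(j+1)}/(\nu\bar\xi)$ is $O(r_j^{10})$ at $I^{(j)}$, and its first two derivatives are uniformly close to those of $\sum_iw_i$. Within $r_j/8$ of $I^{(j)}$, its zero set contains a graph $I_2=\psi(I_3,\dots,I_N)$ over a cube of side $cr_j$.

We claim that, for every unit vector $e$, the function $e\cdot\alpha$ on this graph has either a first partial derivative or its second derivative in $I_3$ bounded away from zero throughout the cube. By compactness it suffices to check this in the limit $\xi\to0$, at the point $w=0$ of the surface $\sum_iw_i=0$. If all first derivatives vanish there, the numbers $e_i\,d\alpha_i/dw_i$ have a common value $\ell\ne0$. By (9), the second derivative along $w_2=-w_3$ is then $\ell[\varkappa(k_2)+\varkappa(k_3)]$, which is nonzero by (7).

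We now exclude resonances as in Ref. [21]. By the claim, on each line in a suitable coordinate direction, the set where $e\cdot\alpha$ is within $s\le1$ of a given value has length at most $C\sqrt s$. For each $l$ there are $O(|l|)$ relevant integers in (10), and we take $s=r_j^3|l|^{-2N-1}$. The excluded volume is at most

$$Cr_j^{N-3}\,r_j^{3/2}\sum_{l\ne0}|l|^{1/2-N}\le Cr_j^{N-3/2}.$$

For small $\xi$ this is less than the volume $(cr_j)^{N-2}$ of the cube. So $I^{(j+1)}$ exists, and the iteration continues indefinitely. This selection is the step that needs $N\ge3$.

### D. Flux through the trapping region

*Step 1: passing outward through the charts.* In chart $j\ge1$, consider points of the sector with $|I-I^{(j)}|\le r_j$ and $r_j/200\le X\le r_{j-1}/10$. There $|\Delta^{(j)}|\le C\xi r_j$, so (5) holds with

$$E=O(\xi r_jX+r_0X^2+X^3+r_j^{19}).$$

An orbit starting there with $|I-I^{(j)}|\le r_j/2$ reaches $X=r_{j-1}/10$ within a time $C/r_j$, while $I$ moves by $O(r_j^{19})$. We then switch to chart $j-1$. This shifts the coordinates by at most $r_{j-1}^{17}$ and leaves $|I-I^{(j-1)}|\le r_{j-1}/2$. The changes of $Y/X$ at the switches have a small sum, so an orbit starting with $|Y|\le X/20$ stays in the sector.

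In chart 0 we have $E=O(X^3+\xi)$, wherever the other maps are. Since $\xi\ll r_0^2$, the orbit continues to $X=X_0$.

In chart $j\ge1$, the variational equations show that $|\delta z|+|\delta I|+r_j|\delta\theta|$ grows at a rate at most $CX$. By (6), $\int X\,dt\le C\ln(1/r_j)$. Passing from chart $j$ to chart 0 therefore amplifies errors by at most $\prod_{1\le i\le j}r_i^{-C}\le r_j^{-2C}$.

*Step 2: forcing an exit from $S_0$.* If $L$ successive windows lie in $S_0$, the triangular form (2) gives $\|DF^L\|\le CL^{2N}e^{L\omega\varepsilon_1}$. Since $\varepsilon_1<\Lambda$, this bound fails near the saddle for some fixed large $L$ and all small $\xi$. Hence there is a neighborhood $U'\subset U$ of the saddle point such that, once map 1 enters $U'$, one of the next $L+1$ windows is outside $S_0$. This holds for every frame and every state of the other maps.

*Step 3: aiming at the saddle.* Fix a small $\beta>0$. For large $\tau$, choose $j$ with $r_j\ge\tau^{-\beta}>r_{j+1}$, and write $r=r_j$. Apply the lemma to chart $j$ with $A=120/\beta$, which is allowed once $j$ is large. We obtain $H=h+P$ with $|P|\le\tau^{-20}$.

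Let $\Delta$ be the detuning of $h$ and put $g=h(I,z)-h(I,0)$. As before, $\Delta$ vanishes at some $I^*$ within $O(r^{10})$ of $I^{(j)}$. At time zero, consider the arc

$$I=I^*,\quad\theta=0,\quad g=0,\quad r/100\le X\le r/10,\quad|Y|\le X/30.$$

By Step 1 all its points reach $X=X_0$, at a time that depends continuously on the point. By (6), this time is at least $(50-o(1))/(br)$ at one end and at most $(20+o(1))/(br)$ at the other. Some point $y_*$ of the arc therefore arrives at a time congruent to $t_0$ modulo $Q$.

As $\xi\to0$, its arrival value of $z$ tends, uniformly in $\tau$, to the separatrix point of Sec. III B. Indeed, any limit solves the uncoupled equation and lies in the sector for all earlier times, and that solution is unique. So for small $\xi$ the orbit of $y_*$ enters $U'$, with a fixed margin.

The amplification of errors in chart 0 and afterward is bounded independently of $\tau$. By Step 1, for large $\tau$ all points in a ball of radius $\rho=r^{C}$ around $y_*$ enter $U'$ within a time $C/r$. Here $C$ depends on neither $\beta$ nor $\tau$.

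*Step 4: a long past.* Let $\mathcal G$ be the part of this ball where

$$|\Delta(I)|\le\tau^{-1},\qquad|g|\le\tau^{-3}.$$

The equation $\Delta=0$ gives $I_2$ as a function of bounded slope. The same is true of $g=0$ and $Y$, because $\partial_Yg\ge cr^2$ and $|\nabla g|\le Cr^2$. Let the other $2N-2$ variables range over a cube of side $c\rho$. Then $I_2$ can vary over a length $c/\tau$, and for each such value $Y$ can vary over a length $c/\tau^3$. If $\beta$ is small enough that $1/\tau\ll\rho$, we get

$$\mu(\mathcal G)\ge c\rho^{2N-2}\tau^{-4}\ge c\tau^{-4-C\beta}.\tag{12}$$

Follow a point of $\mathcal G$ backward for a time at most $\tau$. The flow of $h$ conserves $I$ and $g$, so $|\Delta|\le2/\tau$ and $|g|\le2/\tau^3$ while the orbit is in the chart. Choose $C_1$ large. For $X\ge C_1/\tau$, Eq. (5) holds, and on the sides of the sector $|g|\ge bX^3/20>2/\tau^3$. The orbit therefore cannot cross the sides. By (6), $X$ decreases and needs a time at least $c\tau$ to reach $C_1/\tau$.

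During this time the orbit is within $O(r_0^{1/8})$ of $\hat O$. By (8), $\|DF\|=\|DF^{-1}\|<e^{\omega\varepsilon_N}$ there. All these windows belong to $S_0$, for every frame.

*Step 5: counting.* For a point of $\mathcal G$, the last $n=\lfloor c\tau/\omega\rfloor$ windows are in $S_0$, and one of the next $C/r$ is not. Split $\mathcal G$ according to the first such window. Stationarity gives

$$\mu(\mathcal G)\le(C/r)\,\mathcal N_0(n).$$

Likewise, the point has avoided $\mathcal A$ for a time $c\tau$ and enters it within a time $C/r$. Forward and backward return times have the same distribution, so $\mu(\mathcal G)\le(C/r)P_{\mathcal A}(c\tau)$. Since $1/r\le\tau^\beta$ and $\beta$ is arbitrary, (12) proves Theorem 2. ∎

### E. Existence of squeeze values

**Theorem 3.** *For every sufficiently large integer $m$, $K_*=\sqrt{m^2+9/(4\pi^2)}$ is a squeeze value whose saddle is the fixed point $(0,0)$. Moreover, squeeze values are dense in some half-line $[K_0,\infty)$.*

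*Proof.* Both statements reduce to the Hénon map at its 1:3 resonance,

$$u_{n+1}=u_n^2-u_n-u_{n-1}.\tag{13}$$

*Step 1: an invariant channel.* In this proof, write three consecutive terms as $(a,-s,c)$, put $d=c-s$, and mark the following triples by primes. Then

$$a+d=s^2,\qquad a'+d=c^2,\qquad s'=c+e,\qquad e=a'-a'^2,$$

and consequently

$$a'-a=d(2s+d),\qquad d'-d=e(2c+e).$$

The third iterate has a nonzero quadratic part, and $a=0$, $s>0$ is an outgoing direction. Consider the inequalities

$$s>0,\qquad0\le a\le d\le a'.\tag{14}$$

If also $a'\le1/4$, they pass to the next triple. Indeed, then $c+d<1$ and $e\ge d-d^2$, so

$$d'-a'\ge e(2c+e)-d(2c-d)\ge d^2(2-2c-2d+d^2)\ge0.$$

Since $e\le a'\le d'$ and $c\le s'$, we also have

$$a''-d'\ge d'(2s'+d')-e(2c+e)\ge0.$$

The curve $a=d=s^2/2$ satisfies (14). By the uniqueness in Sec. III B, its forward images converge near the origin to the separatrix. So the separatrix satisfies (14) near the origin.

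*Step 2: reaching the saddle.* Along the separatrix $a'$ must reach $1/4$. Otherwise $s'\ge s+s^2/2$ would make $s$ unbounded while $s^2\le2a'$. At the first point with $a'=1/4$ we have $d'\ge1/4$ and $s'^2\ge1/2$, so $a''=a'+d'(2s'+d')>0.65$. Thus (14) holds on an initial arc that ends where $a'$ first equals $0.65$.

At that end, $0.65\le d+d(2\sqrt{2d}+d)$ forces $d>0.24$. It follows that

$$0.89<c^2\le1.3,\qquad1.17<s'<1.37,\qquad1.88<c'<2.6.$$

Since $a''=c'^2-c'+s'$, the next term satisfies $a''^2-a''-c'>3$.

For $u_0\in[0,4]$, the equations $u_n=\frac12+\sqrt{\frac14+u_{n-1}+u_{n+1}}$, $n\ge1$, define a contraction on sequences in $[2,4]$. Its fixed points give a graph $u_1=\Phi(u_0)$ in the stable manifold of the saddle $u=3$. On this graph, $u_0\le3$ implies $u_2\le3$.

The pairs $(c',a'')$ trace a separatrix arc with $0\le c'\le4$. It starts at the origin, below the graph, and by the last inequality it ends above the graph. So it crosses the stable manifold. This crossing persists for nearby resonant maps.

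*Step 3: density.* Duarte [22] proved that the standard family generically unfolds quadratic homoclinic tangencies at a dense set of large $K$. Near such a tangency there are parameter intervals, accumulating on it, in which rescaled return maps converge to $W_{n+1}+W_{n-1}=\zeta-W_n^2$. The convergence holds on compact sets of $(W_{n-1},W_n,\zeta)$, with any fixed number of derivatives [23]. At $\zeta=5/4$, the substitution $W=1/2-u$ gives (13), and the trace crosses $-1$ with nonzero speed. Hence (a)–(c) hold at parameters arbitrarily close to each tangency.

*Step 4: the explicit values.* For $K_*=\sqrt{m^2+9/(4\pi^2)}$, take the accelerator mode $(0,x_*)$ with $K_*\sin2\pi x_*=m$ and $2\pi K_*\cos2\pi x_*=-3$. The trace along its continuation is $2-2\pi\sqrt{K^2-m^2}$, which gives (a). After removing the acceleration, $v=2\pi(x_*-x)$ obeys

$$v_{n+1}-2v_n+v_{n-1}=2\pi m(1-\cos v_n)-3\sin v_n.\tag{15}$$

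With $u=\pi mv$, this tends to (13) as $m\to\infty$, a limit used by Karney [24]. So (b) holds for large $m$. By Step 2, some separatrix orbit has $u_{n+1}>\max(3,u_n)$. The right side of (15) is positive for $3/(\pi m)\le v\le1$, so this orbit increases until $v>1$.

Follow the three separatrices until one first touches the boundary of the square $|v_0|,|v_1|\le1$. The preimage of the contact point lies inside the square, so $|v_1|=1$ there. Along the image of this arc, the first coordinate stays in $[-1,1]$, while the second goes from $0$ to at least $2\pi m(1-\cos1)-6$.

In the angle $y=2\pi x$, the contraction $y_n=\arcsin[(y_{n+1}-2y_n+y_{n-1})/(2\pi K_*)]$ shows that the stable manifold of $(0,0)$ contains a graph $y_1=O(1/m)\pmod{2\pi}$ over $|y_0|\le3$. Since $2\pi x_*\to\pi/2$, the image arc crosses this graph for large $m$. This proves (c). ∎

For the explicit values and $K_i=0.5108$ ($i\ge2$), one has $\Lambda>1$ and $\|Df_0^n\|<7$ on $\hat O$ for all $n$. Condition (8) then holds with the window $\omega=100$ and the thresholds of Ref. [3]. For the dense family, $\Lambda$ may be small, and the thresholds and window must be chosen accordingly.

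## V. Conclusions

We have proved that weakly coupled standard maps leave every chaotic or semi-ordered regime at an exponential rate, uniformly in the coupling. For each $N\ge3$ we have also found open sets of parameters on which the ordered regime and the recurrence times decay no faster than $\tau^{-4-o(1)}$. On these sets the distinction observed in Refs. [3,5] holds at arbitrarily long times. High dimension alone therefore does not force a large stickiness exponent.

The results have limits. The bound $\gamma\le4$ is one-sided, and it does not explain the fitted values near $1.2$. The allowed coupling is not explicit and depends on $N$, so the limit $N\to\infty$ at fixed $\xi$ remains open. Theorem 2 covers neither $N=2$ nor the value $K_1=0.5214$ used in Ref. [3]. Finally, our statistics are Liouville averages. Identifying them with those of a single trajectory requires the ergodicity assumption made in Refs. [3,7].

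The proof of Theorem 2 does not use the form of the $O(\xi^2)$ terms, so the power-law bound survives any sufficiently small analytic change of the potential. We expect the same mechanism in other systems where several oscillators tune one mode through a strong resonance.
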